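\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bt}{\tilde{b}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\is}{\mathrm{inner}}
\newcommand{\os}{\mathrm{outer}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\xb}{\ol{x}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the Okado--Sakamoto formula]
{A short proof of the Okado--Sakamoto formula for combinatorial $R$-matrices
of type $D^{(1)}_n,B^{(1)}_n,A^{(2)}_{2n-1}$}
\author{Claude}
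\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Okado and Sakamoto that describes the combinatorial
$R$-matrix and the energy function on the classical highest weight elements of
$B^{r,k}\ot B^{1,l}$ in types $D^{(1)}_n,B^{(1)}_n,A^{(2)}_{2n-1}$. After a twist by the
automorphism exchanging the nodes $0$ and $1$, the $\pm$-diagram of the image is read off from
the weight and $r$ string lengths.
\end{abstract}

\maketitle

\section{Introduction}

Let $\geh$ be an affine Lie algebra of nonexceptional type, and let $B,B'$ be
Kirillov--Reshetikhin (KR) crystals of $U'_q(\geh)$. The crystals $B\ot B'$ and $B'\ot B$ are
isomorphic in exactly one way. The isomorphism $R$ is the combinatorial $R$-matrix, and it comes
with an integer-valued function $H$, the energy function \cite{Ka,O}. The function $H$ supplies
the grading in the path realization of highest weight crystals \cite{KMN}, and $R$ and $H$ give
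the time evolutions and conserved quantities of box-ball systems \cite{FOY}.

For types $D^{(1)}_n,B^{(1)}_n,A^{(2)}_{2n-1}$, Schilling \cite{S} built a model of $B^{r,k}$ from
$\pm$-diagrams and an involution $\sigma$ that exchanges the colors $0$ and $1$. In this model
Okado and Sakamoto \cite{OSa} found closed formulas for $R$ and $H$ on all classical highest
weight elements of $B^{r,k}\ot B^{1,l}$. Their proof follows explicit words in $e_0,\dots,e_n$
through both tensor products. One family of words, depending on the parity of $r$, reduces the
problem to a special case, and a second family settles that case. Later work provided general
algorithms for $R$, by means of the automorphism $i\mapsto n-i$ \cite{LOS,LOS2} or of rigged
configurations \cite{OSSS}. These rest on substantial theorems, none of which is used here.

In this paper we reprove the theorem of Okado and Sakamoto in full (Theorem \ref{th:main}).
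The numbers
\begin{equation}\label{eq:psi}
\psi_j(b)=\vp_j\bigl(e_{j-1}^{\max}\cdots e_2^{\max}e_1^{\max}b\bigr)\qquad(1\le j\le r)
\end{equation}
are preserved by $R$, and $R$ commutes with $\sigma$. If $y$ is a classical highest weight
element, then the numbers $\psi_j(\sigma y)$ are essentially those of a one-row tableau, while
the numbers $\psi_j(\sigma Ry)$ are column multiplicities of the unknown $\pm$-diagram.
Equating them gives half of the formulas, and the weight gives the other half. The energy is
then found by applying $\sigma$ to the highest and the lowest element of a classical component.
We never have to compute the action of $e_0$ on a tableau or to use pairs of $\pm$-diagrams, and
one argument covers the three types and both parities of $r$.

The tools have precedents. The $\psi_j$ are a variant of the string parameters, whose relation
to Gelfand--Tsetlin type patterns is studied in \cite{Li}. Lemma \ref{lem:count} is equivalent to
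an initial part of \cite[Proposition 2.2]{OSa} and is proved here directly. Moving highest weight
elements to simpler components by a diagram automorphism, while keeping track of the energy, is
the method of \cite{LOS}, where the automorphism is a different one. Lemma \ref{lem:twist} is
the crystal form of the familiar change of gradation of an $R$-matrix; compare
\cite[Section 3.1]{HKOTT}.

Sections 2 and 3 recall the definitions and contain three elementary lemmas. The only results
quoted there, beyond basic crystal theory, are the model of $B^{r,k}$ and the facts that define
$R$ and $H$. Section 4 states the theorem and derives it from four propositions. The two that
concern $R$ are proved in Section 5, and the two that concern $H$ in Section 6.

\section{Review of crystals and $\pm$-diagrams}

\subsection{Crystals}

Throughout, $\geh$ is $D^{(1)}_n$, $B^{(1)}_n$ or $A^{(2)}_{2n-1}$, with classical subalgebra of
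type $X_n=D_n$, $B_n$ or $C_n$ respectively. We fix positive integers $k,l,r$, where $r$ is at
most $n-2$, $n-1$ or $n$ respectively. Put $I_0=\{1,\dots,n\}$, $J=\{2,\dots,n\}$ and
$(a)_+=\max(a,0)$. All congruences are modulo $2$.

Weights of $X_n$ are written in the standard basis $\epsilon_1,\dots,\epsilon_n$, and $w(b)$
denotes the first coordinate of $\wt b$. Thus $e_1$ raises $w$ by $1$, and $e_j$ preserves $w$
for $j\in J$. A partition is identified with a dominant weight, a column of height $i$ being
$\La_i=\epsilon_1+\dots+\epsilon_i$. The $X_n$-crystal of highest weight $\la$ is $B(\la)$, and
$u_\la$ is its highest element. Its lowest weight is $-\la$, provided that the $n$-th coordinate
of $\la$ vanishes in type $D_n$.

We write $e_i^{\max}b=e_i^{\ve_i(b)}b$ and use Kashiwara's convention for tensor products. The
$i$-signature of $b$ is $-^{\ve_i(b)}+^{\vp_i(b)}$. In a tensor product one concatenates the
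signatures and repeatedly cancels adjacent pairs $+-$; then $e_i$ acts at the rightmost
surviving $-$. Consequently
\begin{equation}\label{eq:tensor}
\begin{split}
\vp_i(b\ot b')&=\vp_i(b')+(\vp_i(b)-\ve_i(b'))_+,\\
e_i^{\max}(b\ot b')&=e_i^{\max}b\ot e_i^{(\ve_i(b')-\vp_i(b))_+}b'.
\end{split}
\end{equation}

Elements of $B(\la)$ are Kashiwara--Nakashima tableaux \cite{KN}, drawn in French notation.
A tableau is identified with the tensor product of the letters of its reading word, in which
the columns are taken from right to left and each column is read upwards. For $1\le j<n$ the
$j$-signatures of the letters are
\begin{equation}\label{eq:letters}
+\ \text{ for }j,\ \ol{j+1},\qquad -\ \text{ for }j+1,\ \ol{j},\qquad
\text{empty for all others},
\end{equation}
and $e_j$ sends $j+1$ to $j$ and $\ol{j}$ to $\ol{j+1}$. In type $C_n$, \eqref{eq:letters} is also
valid for $j=n$, there being no letters $n+1,\ol{n+1}$. In particular \eqref{eq:letters} always
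holds for $j\le r$.

For a one-row tableau $x\in B(l\La_1)$, let $x_i$ and $\xb_i$ be the numbers of letters $i$ and
$\ol{i}$; both are $0$ for $i>n$. We specify $x$ by listing its letters, as in $1^{l-1}2$.
Whenever \eqref{eq:letters} applies, the unreduced $j$-signature of $x$ is
$-^{\xb_j}+^{\xb_{j+1}}-^{x_{j+1}}+^{x_j}$, so that
\begin{equation}\label{eq:row}
\ve_j(x)=\xb_j+(x_{j+1}-\xb_{j+1})_+,\qquad \vp_j(x)=x_j+(\xb_{j+1}-x_{j+1})_+.
\end{equation}
Moreover $\ve_n(x)$ equals $\xb_{n-1}+\xb_n$, $2\xb_n+x_0$ or $\xb_n$ in type $D_n$, $B_n$ or $C_n$.
The highest and lowest elements of $B(l\La_1)$ are $1^l$ and $\ol{1}^{\,l}$.

Write $y\sim y'$ if $y$ and $y'$ lie in the same $I_0$-component.

\begin{lemma}\label{lem:cartan}
For $b\in B(\nu)$ we have $b\ot1^l\sim u_\nu\ot1^l$ and $\ol{1}^{\,l}\ot b\sim1^l\ot u_\nu$.
\end{lemma}

\begin{proof}
If the right factor is highest, every $e_i$ ($i\in I_0$) acts on the left factor. This gives the
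first relation, and also $\ol{1}^{\,l}\ot u_\nu\sim1^l\ot u_\nu$. If the left factor is lowest,
$e_i$ acts on the right factor whenever it can, so $\ol{1}^{\,l}\ot b\sim\ol{1}^{\,l}\ot u_\nu$.
\end{proof}

\subsection{$\pm$-diagrams}

A $\pm$-diagram $P$ is a chain of partitions $\is(P)\subset\rho\subset\os(P)$ whose two
differences are horizontal strips. The cells of $\rho/\is(P)$ carry $+$ and those of
$\os(P)/\rho$ carry $-$. In type $C_n$ the inner shape must have fewer than $n$ rows. We only
need outer shapes with at most $r$ rows.

The $J$-highest elements of $B(\nu)$ are in bijection with the $\pm$-diagrams of outer shape
$\nu$ through the following map $\Phi$; see \cite[Section 4]{S} and \cite[Section 3.2]{FOS}.
Put $\ol{1}$ in each cell of $P$ that carries $-$, and fill the other cells of each column with
$2,3,\dots$ from the bottom. The reading word is then a product of \emph{blocks}: single letters
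$\ol{1}$, and \emph{runs} $23\cdots(m+1)$ of length $m\ge1$, at most one run for each column. Let
$h_1\ge h_2\ge\dots\ge h_N$ be the heights of the signs $+$ in $P$. For $s=1,\dots,N$, modify the
$s$-th block from the right end of the word by
\[
\ol{1}\ \longmapsto\ \ol{h_s+1},\qquad
23\cdots(m+1)\ \longmapsto\ 12\cdots h_s\,(h_s+2)\cdots(m+1).
\]
Here $h_s\le m$, since this block lies in a column weakly to the left of the $s$-th $+$. The
result is the reading word of $\Phi(P)$. (In type $C_n$, runs of length $n$ come from the
leftmost columns, which have $+$ at height $n$. They all become $12\cdots n$, so no letter
$n+1$ remains.) Each modification adds $\epsilon_1-\epsilon_{h_s+1}$ to the weight, whence
\begin{equation}\label{eq:wtP}
\wt\Phi(P)=\bigl(\#\{+\text{ in }P\}-\#\{-\text{ in }P\},\ \is(P)\bigr).
\end{equation}
If every column of $P$ has $+$ at its top, then $\Phi(P)=u_{\os(P)}$.

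\begin{lemma}\label{lem:count}
For $1\le j\le r$, the number $\psi_j(\Phi(P))$ defined by \eqref{eq:psi} is the number of signs
$+$ at height $j$ in $P$.
\end{lemma}

\begin{proof}
Say that the block $\ol{t}$ has \emph{index} $t$, and likewise the run obtained from
$12\cdots(m+1)$ by omitting $t$. In $\Phi(P)$ the unmodified blocks have index $1$ and the
modified ones have indices $h_s+1$. Hence the indices increase weakly from left to right, and
the blocks of index $j+1$ correspond to the signs $+$ at height $j$.

We claim that $e_{j-1}^{\max}\cdots e_1^{\max}$ turns each run of length $m<j$ into $12\cdots m$
and replaces the index $t$ of every other block by $\max(t,j)$. This is trivial for $j=1$.
Assume it for $j$, and compute the $j$-signature of the resulting word by \eqref{eq:letters}.
Runs of length less than $j$ contribute nothing. Any other block contributes $-$ if its original
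index is at most $j$, and $+$ if it is $j+1$. If the index is larger, the block contributes
nothing or a cancelling pair $+-$. So every remaining $-$ lies to the left of every remaining
$+$, and $\psi_j(\Phi(P))$ is the number of blocks of original index $j+1$. Finally, if $j<r$,
then $e_j^{\max}$ acts at every remaining $-$ and changes the index of its block from $j$ to
$j+1$. This is the claim for $j+1$.
\end{proof}

\begin{example}
Let $r=3$, and let $P$ consist of a column of height $3$ without signs, a column of height $3$
with both signs, and a column of height $1$ with $+$. The word $2\,|\,23\,|\,\ol{1}\,|\,234$ is
modified with $h_1=2$ and $h_2=1$. We get
\[
\Phi(P)=2\,|\,23\,|\,\ol{2}\,|\,124\ \xrightarrow{e_1^{\max}}\
1\,|\,13\,|\,\ol{2}\,|\,124\ \xrightarrow{e_2^{\max}}\ 1\,|\,12\,|\,\ol{3}\,|\,124
\]
and $(\psi_1,\psi_2,\psi_3)=(1,1,0)$.
\end{example}

\section{KR crystals and the combinatorial $R$-matrix}

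We recall the model of $B^{r,k}$ from \cite[Section 4]{S}, which is isomorphic to the KR crystal
by \cite[Theorem 1.2]{OSc}. By a \emph{shape} we mean a partition $\mu$ with $k$ columns, possibly
of height $0$, whose heights are at most $r$ and congruent to $r$. As in \cite{OSa}, for a shape
$\mu$ the symbol $\mu_i$ denotes the number of \emph{columns of height $i$}. Thus
$\mu=\sum_{i>0}\mu_i\La_i$ and $w(u_\mu)=k-\mu_0$, and $\mu_0=0$ if $r$ is odd. As an
$X_n$-crystal,
\[
B^{r,k}=\bigoplus_{\text{shapes }\mu}B(\mu).
\]

Let $\os(P)$ be a shape. For $0\le i\le r$ with $i\equiv r$, let $p_i^\cdot$, $p_i^+$, $p_i^-$,
$p_i^\mp$ count its columns of height $i$ that carry no sign, only $+$, only $-$, and both signs,
respectively. These numbers determine $P$. The diagram $\Sg P$ is obtained by the exchanges
\begin{equation}\label{eq:S}
p_i^+\longleftrightarrow p_i^-\quad(0<i\le r),\qquad
p_i^\cdot\longleftrightarrow p_{i+2}^\mp\quad(0\le i<r),
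\end{equation}
with $p_r^\cdot$ unchanged. It has the same inner shape as $P$. Let $\sigma$ be the involution of
$B^{r,k}$ that commutes with $e_j,f_j$ for $j\in J$ and satisfies $\sigma\Phi(P)=\Phi(\Sg P)$.
Then $e_0=\sigma e_1\sigma$ and $f_0=\sigma f_1\sigma$. By \eqref{eq:wtP} we have
$w(\sigma b)=-w(b)$, so $e_0$ lowers $w$ by $1$. On $B^{1,l}=B(l\La_1)$ the involution $\sigma$
simply exchanges $x_1$ and $\xb_1$.

The following facts are standard \cite{Ka,O,FOS2}. The crystal $B^{r,k}\ot B^{1,l}$ is connected,
and there is a unique bijection
\[
R:B^{r,k}\ot B^{1,l}\longrightarrow B^{1,l}\ot B^{r,k}
\]
commuting with $e_i,f_i$ for $0\le i\le n$. If $e_iy\ne0$, put $\chi_i(y)=1$ when $e_i$ acts on
the left factor of both $y$ and $Ry$, put $\chi_i(y)=-1$ when it acts on the right factor of both,
and put $\chi_i(y)=0$ otherwise. There is a unique function $H:B^{r,k}\ot B^{1,l}\to\Z$ with
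\begin{equation}\label{eq:H}
H(e_iy)=H(y)+\delta_{i0}\,\chi_i(y),\qquad H(u_{k\La_r}\ot1^l)=0.
\end{equation}
In particular $H$ is constant on $I_0$-components.

Let $\sigma$ act on a tensor product factor by factor. It again exchanges the colors $0$ and $1$
and preserves the others. Hence $\sigma R\sigma$ commutes with all $e_i,f_i$, and uniqueness gives
\begin{equation}\label{eq:commute}
R\sigma=\sigma R.
\end{equation}

By \eqref{eq:tensor}, every $I_0$-highest element of $B^{1,l}\ot B^{r,k}$ has the form
$1^l\ot\Phi(P)$, and the $I_0$-highest elements of $B^{r,k}\ot B^{1,l}$ are exactly the
$u_\mu\ot x$ with
\begin{equation}\label{eq:highest}
\ve_j(x)\le\mu_j\qquad(j\in I_0).
\end{equation}

\begin{lemma}[{cf.\ \cite[Proposition 3.1]{OSa}}]\label{lem:highest}
Let $u_\mu\ot x$ be $I_0$-highest. Then every letter of $x$ is one of $1,\dots,r+1$ or is $\ol{i}$
with $i\le r$, $i\equiv r$. Moreover $x_i\le\xb_i$ whenever $i\ge2$ and $i\equiv r$.
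\end{lemma}

\begin{proof}
If $j>r$ or $j\not\equiv r$, then $\ve_j(x)=0$ by \eqref{eq:highest}. For $j<n$ this means
$\xb_j=0$ and $x_{j+1}\le\xb_{j+1}$, by \eqref{eq:row}. For $j=n$ it excludes the letters $\ol{n}$
and $0$. Both assertions follow.
\end{proof}

\section{Main result}

Let $y=u_\mu\ot x$ be an $I_0$-highest element of $B^{r,k}\ot B^{1,l}$, and write
\[
R(u_\mu\ot x)=1^l\ot\Phi(P).
\]
Let $\la_1,\la_2,\dots$ be the coordinates of $\la=\wt y$, so that
$\la_j=\sum_{i\ge j}\mu_i+x_j-\xb_j$.

\begin{theorem}[{Okado--Sakamoto \cite[Theorem 4.1]{OSa}}]\label{th:main}
The diagram $P$ is given by the following formulas, in which only those $p_i^\ast$ with $i\le r$
and $i\equiv r$ are meant:
\begin{equation}\label{eq:main}
\begin{aligned}
p_0^\cdot&=\xb_2-x_2+(\mu_0-x_1)_+,\qquad& p_i^\cdot&=\xb_{i+2}-x_{i+2}\quad(0<i<r),\\
p_1^-&=\xb_1,& p_i^-&=x_i\quad(i\ge2),\\
p_2^\mp&=\min(\mu_0,x_1),& p_i^\mp&=x_{i-1}\quad(i\ge3),\\
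p_r^\cdot&=x_{r+1},& p_i^+&=\mu_i-\xb_i-x_{i+1}\quad(i\ge1).
\end{aligned}
\end{equation}
The energy is
\begin{equation}\label{eq:energy}
H(u_\mu\ot x)=\begin{cases}\la_1-k-l&\text{if $r$ is odd},\\
(\la_1-k)_+-l&\text{if $r$ is even}.\end{cases}
\end{equation}
\end{theorem}

We deduce the theorem from the propositions of the next two sections. Section \ref{sec:psi}
uses no part of the theorem, and Section \ref{sec:energy} uses only \eqref{eq:main}.

\begin{proof}[Proof of \eqref{eq:main}]
By \eqref{eq:commute} we have $\psi_j(\sigma Ry)=\psi_j(\sigma y)$ for $1\le j\le r$. By
Propositions \ref{prop:left} and \ref{prop:right}, these $r$ equations are the first two lines of
\eqref{eq:main}.

Since $R$ preserves weights, \eqref{eq:wtP} gives $\is(P)=(\la_2,\la_3,\dots)$. We count the
columns of this partition by height, using Lemma \ref{lem:highest}. For $i\equiv r$, the heights
$i-1$ and $i$ give
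\begin{align*}
p_i^++p_i^-&=\la_i-\la_{i+1}=\mu_i+x_i-\xb_i-x_{i+1}&&(2\le i\le r),\\
p_i^\cdot+p_{i+2}^\mp&=\la_{i+1}-\la_{i+2}=x_{i+1}+\xb_{i+2}-x_{i+2}&&(0<i<r),
\end{align*}
and the height $r$ gives $p_r^\cdot=\la_{r+1}=x_{r+1}$. The remaining $k-\la_2$ columns have
inner height $0$, so
\[
p_1^++p_1^-=\mu_1-x_2\quad(r\text{ odd}),\qquad
p_0^\cdot+p_2^\mp=\mu_0+\xb_2-x_2\quad(r\text{ even}).
\]
Subtracting the first two lines of \eqref{eq:main} from these equations gives the last two.
\end{proof}

For a shape $\nu$ we put
\[
h(\nu)=H\bigl(R^{-1}(1^l\ot u_\nu)\bigr).
\]

\begin{proof}[Proof of \eqref{eq:energy}]
Propositions \ref{prop:reduction} and \ref{prop:special} show that
\begin{equation}\label{eq:full}
H(u_\mu\ot x)=\la_1-k-l\qquad\text{if }\mu_0=0.
\end{equation}
This settles the case of odd $r$. Let $r$ be even, so that $\la_1=k-\mu_0+x_1$. Proposition
\ref{prop:reduction} reads $H(y)=h(\nu)+x_1-l$, where $\nu$ has $m=\min(\mu_0,x_1)\le l$ columns
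of height $0$. The element $u_{\nu+m\La_2}\ot1^{l-m}\ol{2}^{\,m}$ satisfies \eqref{eq:highest},
and by \eqref{eq:main} its image under $R$ is $1^l\ot u_\nu$. The shape $\nu+m\La_2$ has no column
of height $0$, so \eqref{eq:full} gives $h(\nu)=-m$. Therefore
$H(y)=x_1-m-l=(\la_1-k)_+-l$.
\end{proof}

\section{Calculation of the string lengths}\label{sec:psi}

\subsection{Calculation in $B^{1,l}\ot B^{r,k}$}

\begin{prop}\label{prop:left}
For $1\le j\le r$,
\[
\psi_j\bigl(\sigma(1^l\ot\Phi(P))\bigr)=
\begin{cases}p_j^-&\text{if }j\equiv r,\\ p_{j-1}^\cdot&\text{if }j\not\equiv r.\end{cases}
\]
\end{prop}

\begin{proof}
The element in question is $\ol{1}^{\,l}\ot\Phi(\Sg P)$. The operator
$e_{j-1}^{\max}\cdots e_1^{\max}$ turns its left factor into $\ol{j}^{\,l}$, on which $\vp_j$
vanishes. By \eqref{eq:tensor}, each successive $e_j^{\max}$ therefore acts as
$e_j^{\max}\ot e_j^{\max}$, and $\psi_j$ of the product equals $\psi_j(\Phi(\Sg P))$. By Lemma
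\ref{lem:count} this is the number of signs $+$ at height $j$ in $\Sg P$. For $j\equiv r$ these
signs lie in the columns of height $j$ with only $+$, and for $j\not\equiv r$ in the columns of
height $j+1$ with both signs. Now apply \eqref{eq:S}.
\end{proof}

\subsection{Calculation in $B^{r,k}\ot B^{1,l}$}

\begin{prop}\label{prop:right}
Let $y=u_\mu\ot x$ be $I_0$-highest. Then
\[
\psi_1(\sigma y)=\begin{cases}\xb_1&\text{if $r$ is odd},\\
\xb_2-x_2+(\mu_0-x_1)_+&\text{if $r$ is even},\end{cases}
\]
and for $2\le j\le r$,
\[
\psi_j(\sigma y)=\begin{cases}x_j&\text{if }j\equiv r,\\
\xb_{j+1}-x_{j+1}&\text{if }j\not\equiv r.\end{cases}
\]
\end{prop}

\begin{proof}
The diagram of $u_\mu$ has $+$ at the top of each nonempty column. By \eqref{eq:S}, the diagram
of $\sigma u_\mu$ has exactly $\mu_0$ signs $+$, all at height $1$. So
$\psi_j(\sigma u_\mu)=\delta_{j1}\mu_0$ by Lemma \ref{lem:count}. Put $z=\sigma x$ and
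\[
z^{(1)}=e_1^{(\ve_1(z)-\mu_0)_+}z,\qquad z^{(j)}=e_j^{\max}z^{(j-1)}\quad(2\le j<r).
\]
Then \eqref{eq:tensor} gives
\[
\psi_1(\sigma y)=\vp_1(z)+(\mu_0-\ve_1(z))_+,\qquad
\psi_j(\sigma y)=\vp_j(z^{(j-1)})\quad(2\le j\le r).
\]

If $r$ is odd, then $\mu_0=\xb_2=0$ and $\vp_1(z)=\xb_1$. If $r$ is even, then $\xb_1=0$ and
$x_2\le\xb_2$, so $\vp_1(z)=\xb_2-x_2$ and $\ve_1(z)=x_1$. This proves the formula for $\psi_1$.

Let $j\ge2$. Of the operators producing $z^{(j-1)}$ from $z$, none affects the letters $j+1$ and
$\ol{j+1}$, and only the power of $e_{j-1}$ affects $j$ and $\ol{j}$. The maximal power removes
$(x_j-\xb_j)_+$ letters $j$ and leaves $\min(x_j,\xb_j)$. The power can fail to be maximal only
if $j=2$ and $r$ is even. But then $x_2\le\xb_2$, so no power of $e_1$ removes a letter $2$, and
the number left is again $\min(x_2,\xb_2)$. By \eqref{eq:row},
\[
\psi_j(\sigma y)=\min(x_j,\xb_j)+(\xb_{j+1}-x_{j+1})_+.
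\]
By Lemma \ref{lem:highest} we have $x_j\le\xb_j$ and $\xb_{j+1}=0$ if $j\equiv r$, while $\xb_j=0$
and $x_{j+1}\le\xb_{j+1}$ if $j\not\equiv r$. This gives the stated values.
\end{proof}

\section{Calculation of the energy function}\label{sec:energy}

\subsection{Reduction to a special case}

\begin{lemma}\label{lem:twist}
Let $y=b\ot x$ be any element of $B^{r,k}\ot B^{1,l}$, and let $Ry=\xt\ot\bt$. Then
\[
H(y)=H(\sigma y)-w(b)+w(\bt).
\]
\end{lemma}

\begin{proof}
Put $G(y)=w(b)-w(\bt)$, and suppose that $e_iy\ne0$. If $\chi_i(y)=1$, then $e_i$ changes $b$
and not $\bt$. If $\chi_i(y)=-1$, it changes $\bt$ and not $b$. If $\chi_i(y)=0$, it changes both
or neither. Hence
\[
G(e_iy)-G(y)=(\delta_{i1}-\delta_{i0})\chi_i(y).
\]
Since $\sigma$ acts factor by factor, commutes with $R$ and exchanges the colors $0$ and $1$,
\eqref{eq:H} gives $H(\sigma e_iy)-H(\sigma y)=\delta_{i1}\chi_i(y)$. So
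$D(y)=H(\sigma y)-H(y)-G(y)$ is invariant under every $e_i$, and it is constant by connectedness.
As $D(\sigma y)=-D(y)$, the constant is $0$.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $y=u_\mu\ot x$ be $I_0$-highest of weight $\la$, and let $\nu=\mu+(\mu_0-x_1)_+\La_2$. Then
\[
H(y)=h(\nu)+\la_1-k-l+\mu_0.
\]
\end{prop}

\begin{proof}
Let $Ry=1^l\ot\Phi(P)$. For $0<i\le r$ with $i\equiv r$, the number of columns of height $i$ in
$\os(\Sg P)$ is
\[
p_i^++p_{i+2}^\mp+p_i^-+p_{i-2}^\cdot
\]
by \eqref{eq:S}, where $p_{r+2}^\mp$ is to be read as $p_r^\cdot$ and $p_{-1}^\cdot$ as $0$. By
\eqref{eq:main}, the first two terms add up to $\mu_i-\xb_i$ and the last two to
$\xb_i+\delta_{i2}(\mu_0-x_1)_+$. Thus $\os(\Sg P)=\nu$. Lemma \ref{lem:cartan} now gives
\[
R\sigma y=\ol{1}^{\,l}\ot\Phi(\Sg P)\sim1^l\ot u_\nu,
\]
so $H(\sigma y)=h(\nu)$. Apply Lemma \ref{lem:twist} with $w(u_\mu)=k-\mu_0$ and
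$w(\Phi(P))=\la_1-l$.
\end{proof}

\subsection{Proof of the special case}

\begin{prop}\label{prop:special}
If $\mu$ is a shape with $\mu_0=0$, then $h(\mu)=0$.
\end{prop}

\begin{proof}
For such $\mu$, \eqref{eq:main} gives $R(u_\mu\ot1^l)=1^l\ot u_\mu$. By Lemma \ref{lem:cartan},
\begin{equation}\label{eq:hmu}
H(b\ot1^l)=h(\mu)\qquad\text{for all }b\in B(\mu).
\end{equation}
In particular $h(k\La_r)=0$. If $\mu\ne k\La_r$, choose $0<i<r$ with $\mu_i>0$ and put
$\mu'=\mu-\La_i+\La_{i+2}$. By descending induction on the size of $\mu$, it suffices to show that
$h(\mu)=h(\mu')$. We do this by computing the energy of one classical component from its two ends.

Let $x$ be the row with $l-1$ letters $1$ and one letter $i+1$. By \eqref{eq:highest}, the element
$u_\mu\ot x$ is $I_0$-highest, of weight $\la=\mu+(l-1)\epsilon_1+\epsilon_{i+1}$. Proposition
\ref{prop:reduction} gives
\begin{equation}\label{eq:top}
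H(u_\mu\ot x)=h(\mu)-1.
\end{equation}
By \eqref{eq:main}, its image $1^l\ot\Phi(P)$ has $p_j^+=\mu_j-\delta_{ij}$, $p_{i+2}^\mp=1$ and no
other columns. Thus $\os(P)=\mu'$.

Let $y$ be the $I_0$-lowest element of the same component; its weight is $-\la$. By
\eqref{eq:tensor} we have
\[
y=b\ot\ol{1}^{\,l},\qquad Ry=\xt\ot\bt,
\]
where $b\in B(\mu)$ is $J$-lowest and $\bt$ is the lowest element of $B(\mu')$. Hence
$w(b)=l-\la_1=1-k$ and $w(\bt)=-k$.

The $J$-highest element $\Phi(Q)$ in the $J$-component of $b$ has weight
$(1-k,\la_2,\dots,\la_n)$. So $\os(Q)=\mu$ and $\is(Q)=(\la_2,\la_3,\dots)$, and row $j$ of $Q$
contains $\mu_j-\delta_{ij}$ signs. There are $k-1$ signs in total, and by \eqref{eq:wtP} all of
them are $-$. Thus exactly one column of $Q$ has no sign, and its height is $i$. By \eqref{eq:S}
we get $\os(\Sg Q)=\mu'$, that is, $\sigma b\in B(\mu')$. Since $\sigma y=\sigma b\ot1^l$, Lemma
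\ref{lem:twist} and \eqref{eq:hmu} for $\mu'$ give
\[
H(y)=h(\mu')-(1-k)-k=h(\mu')-1.
\]
Comparison with \eqref{eq:top} yields $h(\mu)=h(\mu')$.
\end{proof}

\end{document}
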